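\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sor}{\mathbb{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Subspaces of Sorgenfrey powers]{Which powers of the Sorgenfrey line are hereditarily strongly zero-dimensional?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54F45, 54B10, 54G20, 54C50.}
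\keywords{Sorgenfrey line, strongly zero-dimensional space, covering dimension, Cantor tree, first Baire class}

\begin{abstract}
Terasawa proved that the countable power of the Sorgenfrey line $\Sor$ is strongly zero-dimensional, and a 1978 paper of Fora asserts the same of all its subspaces. We show that this assertion is false and find the exact range in which it holds: every subspace of $\Sor^\kappa$ is strongly zero-dimensional if and only if $\kappa \le 3$. In fact, $\Sor^4$ has a closed, locally compact subspace of infinite Kat\v{e}tov covering dimension. No axioms beyond ZFC are used.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Sorgenfrey line $\Sor$ is Lindel\"of and has a base of clopen sets, so it is strongly zero-dimensional. Its square is not normal, which made its powers a test case for the dimension theory of products in the early 1970s \cite{mrowka1972,nyikos1973,terasawa1972}. All of these powers turned out to be strongly zero-dimensional. The countable power is treated in \cite{terasawa1972}, and \cite{sipacheva2021} has further references.

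Strong zero-dimensionality does not pass to subspaces in general, and without normality it need not pass even to closed ones. So one asks whether every subspace of a finite or countable power of $\Sor$ is strongly zero-dimensional. An affirmative answer was published by Fora \cite{fora1978}, whose first main result states that every nonempty subspace of $\Sor^\omega$ has covering dimension zero. Dimension is defined there by finite cozero covers, exactly as it is here. (For the dimension defined by finite \emph{open} covers, Sipacheva \cite{sipacheva2021} has shown that $\Sor^2$ is already infinite-dimensional. That does not conflict with Fora's statement.)

We show that the correct answer is negative and that the failure begins at the fourth power. Every subspace of $\Sor^3$ is strongly zero-dimensional, whereas $\Sor^4$ has a closed subspace of infinite dimension. The first of these facts is a special case of the statement being refuted, so we prove it from scratch.

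Both halves concern sets in which no point exceeds another in every coordinate. The problem reduces to such sets. In three dimensions their topology is determined by countably many planes together with some lines, and a clopen set can be built one plane at a time. In four dimensions there is room for a countable family of planes to cross a second family of continuum many planes. A continuous function on the first family is described by a single real number, and we use the plane of the second family indexed by that number to constrain the function.

\section{Background}

We work in ZFC and all spaces are Tychonoff. Our reference for general topology and dimension is \cite{engelking1989}.

\subsection{Covering dimension}

We write $\dim_0 X \le n$ if every finite cozero cover of $X$ has a finite cozero refinement in which each point lies in at most $n+1$ members. This is the \emph{Kat\v{e}tov covering dimension}. For normal spaces it agrees with the dimension defined by open covers. We write $K = [0,1]^\omega$ for the Hilbert cube, which has infinite dimension, and fix a compatible metric $\rho$ on it.

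A space $X$ is \emph{strongly zero-dimensional} if $\dim_0 X \le 0$. This is equivalent to each of the following conditions.
\begin{enumerate}[(Z1)]
 \item For any disjoint zero-sets $Z_0$ and $Z_1$ there is a continuous $\chi\colon X \to \{0,1\}$ which takes the value $i$ on $Z_i$.
 \item Every cozero set is a countable union of clopen sets.
\end{enumerate}
Strong zero-dimensionality is preserved by topological sums and holds for every Lindel\"of space with a base of clopen sets (see \cite[section 6.2]{engelking1989}). By the \emph{countable sum theorem} \cite[theorem 7.2.1]{engelking1989}, it also holds for a normal space which is a countable union of closed strongly zero-dimensional subspaces.

\subsection{Powers of the Sorgenfrey line}

The space $\Sor$ is the set of reals with the topology generated by the intervals $[a,b)$. It is hereditarily Lindel\"of and each of its closed subsets is a zero-set.

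Let $n$ be finite. For $x, y \in \Sor^n$ we write $x \le y$ if $x_i \le y_i$ for all $i$, and $x \ll y$ if $x_i < y_i$ for all $i$. The set $\up x = \{y \mid x \le y\}$ is a neighbourhood of $x$, so every upper set is open. A \emph{dyadic cube} is a set $\prod_i [k_i 2^{-m}, (k_i+1) 2^{-m})$ with $k_i$ and $m$ integers. Dyadic cubes are clopen, and the sets $Q \cap \up x$, for $Q$ a dyadic cube containing $x$, form a neighbourhood base at $x$.

By a \emph{line} we always mean a line parallel to a coordinate axis, and by a \emph{hyperplane} a set of the form $\{x \mid x_i = c\}$. These are homeomorphic to $\Sor$ and $\Sor^{n-1}$ respectively. A line is both a zero-set and a retract of $\Sor^n$. Consequently, \emph{every closed subset of a line is a zero-set of $\Sor^n$}.

Every subspace of $\Sor^n$ is \emph{subparacompact}, meaning that each of its open covers has a $\sigma$-discrete closed refinement \cite{heath1971,lutzer1972}. We use this only in Proposition~\ref{prop:normal}.

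\subsection{The Cantor tree}\label{section:cantor_tree}

Let $C = 2^\omega$ and $T = 2^{<\omega}$. For $\sigma \in T$ let $[\sigma]$ be the set of $x \in C$ which extend $\sigma$. These sets form a base for the usual compact topology on $C$, and this is the topology meant when $C$ is considered on its own.

The \emph{Cantor tree} is the space $Y = T \cup C$ in which the points of $T$ are isolated and the sets $\{x\} \cup \{x \res k \mid k \ge m\}$ form a neighbourhood base at $x \in C$. It is locally compact and locally countable. As a subspace of $Y$, the set $C$ is closed and discrete. For a compact set $L \subseteq C$ we put
\[ Y(L) = L \cup \{x \res k \mid x \in L,\ k \in \omega\}. \]
This is a closed subspace of $Y$. A function $F\colon Y(L) \to K$ is continuous precisely when $F(x \res k) \to F(x)$ for each $x \in L$.

The Cantor tree embeds in $\Sor^2$ as a closed subspace. To see this, let $[a_\sigma, b_\sigma]$ be the interval indexed by $\sigma \in T$ in the middle-thirds construction, and for $x \in C$ let $a_x = b_x$ be the corresponding point of the middle-thirds set. Define $e(y) = (b_y, -a_y)$ for $y \in Y$. Then $e(y) \le e(y')$ if and only if $y'$ is an initial segment of $y$, possibly $y$ itself. For $\sigma \in T$ the set $e(Y) \cap \up e(\sigma)$ is finite, so $e(\sigma)$ is isolated in $e(Y)$. For $x \in C$ the set $e(Y) \cap \up e(x)$ consists of $e(x)$ and the points $e(x \res k)$, which decrease to $e(x)$. Thus $e$ is an embedding. Its image is closed even in the Euclidean plane, since the lengths of the intervals tend to zero and their endpoints lie in the middle-thirds set.

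\section{Preliminary results}

We prepare one tool for each half of the main theorem. The first reduces the problem to a special class of subspaces, and the second produces subtrees of $Y$ over which one given function extends and another does not.

\subsection{Weak antichains}

\begin{definition}
 A set $H \subseteq \Sor^n$ is a \emph{weak antichain} if it contains no points $x, y$ with $x \ll y$.
\end{definition}

The next proof begins by sorting points according to the size of a suitable box, which is a familiar device for Sorgenfrey powers (compare \cite{heath1971,nyikos1973,terasawa1972}). The extra difficulty for a subspace is that a function need not be controlled on the boundary of the union of these boxes.

\begin{lemma}\label{lem:reduction}
 Let $X \subseteq \Sor^n$. If every closed subspace of $X$ which is a weak antichain is strongly zero-dimensional, then so is $X$.
\end{lemma}
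\begin{proof}
 We verify (Z2). Let $f\colon X \to [0,1]$ be continuous. For a dyadic cube $Q$ and a rational $r > 0$ consider the set
 \[ A = \{x \in X \cap Q \mid f \ge r \text{ on } X \cap Q \cap \up x\}. \]
 There are countably many such sets and they cover $\{f > 0\}$. So it suffices to find, for each of them, a clopen subset $W$ of $X$ with $A \subseteq W \subseteq \{f > 0\}$.

 Let $P = \{y \in \R^n \mid x \ll y \text{ for some } x \in A\}$. This is an upper set and is open in the Euclidean topology. Its Euclidean closure $\overline{P}$ contains $A$ and is again an upper set, so $\overline{P}$ is clopen in $\Sor^n$. Hence $X' = X \cap Q \cap \overline{P}$ is clopen in $X$ and $H = X' \setminus P$ is closed in $X$. By the definition of $A$ we have $f \ge r$ on $X' \cap P$.

 If $y \in \overline{P}$ and $y \ll z$, then the Euclidean neighbourhood $\{w \mid w \ll z\}$ of $y$ meets $P$, and so $z \in P$. Therefore $H$ is a weak antichain. By hypothesis there is a set $N$, clopen in $H$, with
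 \[ H \cap \{f = 0\} \subseteq N \subseteq \{f < r\}. \]
 Since $H$ is closed in $X$, so is $N$. The set $X' \cap \{f < r\}$ is open in $X$ and lies between $N$ and $H$, so $N$ is also open in $X$. Now take $W = X' \setminus N$.
\end{proof}

\begin{definition}
 Let $n \ge 2$ and let $H \subseteq \Sor^n$ be a weak antichain. A hyperplane on which the $i$th coordinate is constant is \emph{thick} if it contains points $x, y \in H$ with $x_j < y_j$ for all $j \ne i$.
\end{definition}

\begin{lemma}\label{lem:thick}
 A weak antichain has only countably many thick hyperplanes.
\end{lemma}
\begin{proof}
 Fix $i$. For each thick hyperplane on which the $i$th coordinate is constant, choose points $x, y$ as in the definition and rationals $q_j$ with $x_j < q_j < y_j$ for $j \ne i$. Suppose two such hyperplanes, with chosen points $x, y$ and $x', y'$, receive the same rationals, and say $x_i < x'_i$. Then $x \ll y'$, which is impossible.
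\end{proof}

\begin{corollary}\label{cor:plane}
 Every subspace of $\Sor^2$ is strongly zero-dimensional.
\end{corollary}
\begin{proof}
 By Lemma~\ref{lem:reduction} we need only consider a weak antichain $H$. Let $N$ be the set of points of $H$ which lie on a thick line. Two distinct comparable points of $H$ share a coordinate, so both lie in $N$. It follows that $N$ is open in $H$ and that the points of $H \setminus N$ are isolated in $H$. Thus $H$ is the topological sum of $N$ and a discrete space. By Lemma~\ref{lem:thick} the space $N$ is a countable union of Lindel\"of subspaces. So it is Lindel\"of, and it has a base of clopen sets.
\end{proof}

\subsection{Extending functions over subtrees}

For the rest of the paper we fix a countable set $U = \{w_n \mid n \in \omega\} \subseteq C$ and a function $\ell\colon U \to K$ whose graph is dense in $C \times K$. These can be obtained by choosing a point in each member of a countable base of nonempty open sets of $C \times K$, never repeating a first coordinate.

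A continuous function on $Y(L)$ restricts to a function of the first Baire class on the compact set $L$. The following dichotomy rests on Baire's classical argument that such a function has small oscillation on some nonempty open set.

\begin{lemma}\label{lem:dichotomy}
 For every function $a\colon U \to K$ at least one of the following holds.
 \begin{enumerate}[(a)]
  \item There is a continuous map $\varphi\colon K \to K$ whose graph lies in the closure of $\{(\ell(u), a(u)) \mid u \in U\}$.
  \item There is a compact set $L \subseteq C$ such that $\ell \res (U \cap L)$ extends to a continuous map $Y(L) \to K$, but $a \res (U \cap L)$ does not.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Let $G$ be the closure of $\{(u, \ell(u), a(u)) \mid u \in U\}$ in $C \times K \times K$ and write $G(c,t) = \{p \mid (c,t,p) \in G\}$. As $G$ is compact and the graph of $\ell$ is dense, every $G(c,t)$ is nonempty. For $\varepsilon > 0$ the set
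 \[ E_\varepsilon = \{(c,t) \in C \times K \mid \diam G(c,t) \ge \varepsilon\} \]
 is compact. Let $\pi\colon C \times K \to C$ be the projection.

 Suppose some $c \in C$ lies in none of the sets $\pi(E_{1/k})$. Then each $G(c,t)$ is a singleton $\{\varphi(t)\}$. The map $\varphi$ has compact graph and so is continuous, and (a) holds.

 Otherwise the Baire category theorem gives $\varepsilon > 0$ such that $\pi(E_\varepsilon)$ has nonempty interior. We prove (b). Call a pair $(\sigma, J)$, with $\sigma \in T$ and $J \subseteq K$ closed, \emph{large} if $[\sigma] \subseteq \pi(E_\varepsilon \cap (C \times J))$. Some pair $(\sigma, K)$ is large, and a large pair remains large when $\sigma$ is extended. For a large pair $(\sigma, J)$ and $\delta > 0$ we have two facts.
 \begin{enumerate}[(i)]
  \item There is a large pair $(\sigma', J')$ with $\sigma' \supseteq \sigma$, $J' \subseteq J$ and $\diam J' < \delta$.
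  \item For each $b \in K$ there is $u \in U \cap [\sigma]$ with $\rho(\ell(u), J) < \delta$ and $\rho(a(u), b) > \varepsilon/3$.
 \end{enumerate}
 For (i), write $J$ as a finite union of closed sets $J_i$ of diameter less than $\delta$. The closed sets $\pi(E_\varepsilon \cap (C \times J_i))$ cover $[\sigma]$, so one of them contains some $[\sigma']$ with $\sigma' \supseteq \sigma$. For (ii), take $(c,t) \in E_\varepsilon$ with $c \in [\sigma]$ and $t \in J$. Some $p \in G(c,t)$ satisfies $\rho(p,b) \ge \varepsilon/2$, and any $u$ for which $(u, \ell(u), a(u))$ is close enough to $(c,t,p)$ will do.

 We now choose a large pair $(\sigma_s, J_s)$ and a point $u_s \in U \cap [\sigma_s]$ for each finite binary sequence $s$, so that the following hold whenever $s$ has length $n$.
 \begin{enumerate}[(1)]
  \item $\sigma_{s0}$ and $\sigma_{s1}$ are incomparable extensions of $\sigma_s$.
  \item $u_{s0} = u_s$ and $J_{s0} = J_s$.
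  \item $J_{s1} \subseteq J_s$, $\diam J_{s1} < 2^{-n}$ and $\rho(\ell(u_{s1}), J_{s1}) < 2^{-n}$.
  \item $\rho(a(u_{s1}), a(u_s)) > \varepsilon/3$.
  \item For $i \in \{0,1\}$, if $w_n \in [\sigma_{si}]$ then $w_n = u_{si}$.
 \end{enumerate}
 Start from any large pair $(\sigma_\emptyset, J_\emptyset)$ and any $u_\emptyset \in U \cap [\sigma_\emptyset]$. Given the data for $s$, extend $\sigma_s$ to some $\sigma$ with $u_s \notin [\sigma]$. Apply (i) to $(\sigma, J_s)$ to obtain $(\sigma', J_{s1})$, and apply (ii) to this new pair with $b = a(u_s)$ to obtain $u_{s1}$, in both cases with $\delta = 2^{-n}$. Define $u_{s0}$ and $J_{s0}$ by (2). Finally put $\sigma_{si} = u_{si} \res m$, where $m$ exceeds the length of $\sigma'$ and is large enough for (5).

 For $z \in 2^\omega$ let $x_z = \bigcup_n \sigma_{z \res n}$. The set $L$ of all $x_z$ is compact. By (2) we have $u_s = x_{s000\dots}$, and by (5) these are the only points of $U \cap L$.

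 To extend $\ell$, note first that $\ell(u_{z \res n})$ converges for every $z$. If $z$ is eventually zero, this sequence is eventually equal to $\ell(x_z)$. Otherwise the nonempty compact sets $J_{z \res n}$ decrease to a single point $t$. If $j$ is the last position below $n$ with $z(j) = 1$, then (2) and (3) give $\rho(\ell(u_{z \res n}), t) < 2 \cdot 2^{-j}$, and $j$ tends to infinity with $n$. So we may put $F(x_z) = \lim_n \ell(u_{z \res n})$. For $\tau \in T \cap Y(L)$ put $F(\tau) = \ell(u_s)$, where $s$ is the longest sequence with $\sigma_s \subseteq \tau$, or $s = \emptyset$ if there is none. As $\tau$ runs along $x_z$, this $s$ runs along $z$. Hence $F$ is continuous on $Y(L)$, and it agrees with $\ell$ on $U \cap L$.

 Now suppose that a continuous map $F'\colon Y(L) \to K$ agrees with $a$ on $U \cap L$. The sets
 \[ L_m = \{x \in L \mid \rho(F'(x \res k), F'(x \res m)) \le \varepsilon/6 \text{ for all } k \ge m\} \]
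 are closed in the compact set $L$ and cover it. By the Baire category theorem some $L_m$ contains a set $L \cap [\sigma_s]$, and by lengthening $s$ we may assume that $\sigma_s$ has length at least $m$. Then $a(u_s)$ and $a(u_{s1})$ both lie within $\varepsilon/6$ of $F'(\sigma_s \res m)$. This contradicts (4).
\end{proof}

\section{Main result}

We treat the third power first and then construct the subspace of the fourth.

\begin{proposition}\label{prop:cube}
 Every subspace of $\Sor^3$ is strongly zero-dimensional.
\end{proposition}
\begin{proof}
 By Lemma~\ref{lem:reduction} it is enough to verify (Z1) for a weak antichain $H \subseteq \Sor^3$. Using Lemma~\ref{lem:thick}, list the thick planes without repetition as a finite or infinite sequence $\Pi_0, \Pi_1, \dots$. Call a line \emph{thin} if it is contained in no thick plane. Two distinct comparable points of $H$ differ in exactly one or exactly two coordinates, so they lie on a common thin line or on a common thick plane.

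 Call $y \in H$ an \emph{inner point} of a thin line $\lambda$ if it lies strictly between two points of $H \cap \lambda$. We claim that in this case
 \begin{equation}\label{eq:inner}
  \text{every point of $H$ comparable with $y$ lies on $\lambda$.} \tag{$*$}
 \end{equation}
 Say $\lambda$ is parallel to the first axis and $x, z \in H \cap \lambda$ satisfy $x_1 < y_1 < z_1$. Suppose $w \in H \setminus \lambda$ and $y \le w$. Then $w$ strictly exceeds $x$ in the first coordinate and in at least one other. Since $x \ll w$ is excluded, the two points agree in the remaining coordinate. The plane on which that coordinate takes their common value is then thick and contains $\lambda$, a contradiction. If instead $w \le y$, the same argument applies to $w$ and $z$.

 Let $H'$ be the set of points of $H$ which are not inner points of any thin line, and let $Z_0$ and $Z_1$ be disjoint zero-sets of $H$. We define $\chi\colon H \to \{0,1\}$ in stages, always giving the value $i$ to points of $Z_i$.

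 Suppose $\chi$ has been defined on the union of the sets $H' \cap \Pi_j$ for $j < k$ and is continuous on each of them. Put $B = H' \cap \Pi_k$ and let $B_i$ be the set of points of $B$ which have already received the value $i$. Each $\Pi_j \cap \Pi_k$ with $j < k$ is empty or a line. So $B_i$ is a finite union of traces on $B$ of closed subsets of lines, and is therefore a zero-set of $B$. Thus $B_0 \cup (Z_0 \cap B)$ and $B_1 \cup (Z_1 \cap B)$ are disjoint zero-sets of $B$. By Corollary~\ref{cor:plane} we can extend $\chi$ over $B$ so that it is continuous there. Once all the thick planes have been treated, let $\chi$ be the indicator function of $Z_1$ on the rest of $H'$.

 Next let $\lambda$ be a thin line containing at least two points of $H$. By \eqref{eq:inner} no point of $H \cap \lambda$ is an inner point of a different thin line. So $\chi$ is defined at no more than two points of $H \cap \lambda$, and the undefined points are exactly the inner points of $\lambda$. The space $H \cap \lambda$ satisfies (Z1) and its finite subsets are zero-sets, so we can extend $\chi$ to be continuous on $H \cap \lambda$. The extensions for different lines do not interfere, and $\chi$ is now defined on all of $H$.

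 It remains to check continuity at a point $x \in H$. Let $y \in H \cap \up x$ be different from $x$. If either point is inner, then the two lie on a common thin line by \eqref{eq:inner}. If neither is, then they lie on a common thin line or in a common set $H' \cap \Pi_k$. So the neighbourhood $H \cap \up x$ is covered by $\{x\}$ together with those sets $H \cap \lambda$, for $\lambda$ thin, and $H' \cap \Pi_k$ which contain $x$. There are at most six of these, and $\chi$ is continuous on each. Hence $\chi$ is continuous at $x$.
\end{proof}

The subspace of the fourth power comes from a diagonal argument against continuum many candidate functions. This is a standard method for building spaces with few continuous functions. The point here is that Lemma~\ref{lem:dichotomy} lets us carry it out inside $Y \times Y$ without changing the topology.

\begin{proposition}\label{prop:space}
 There are a closed subspace $X$ of $Y \times Y$ and a continuous map $f\colon X \to K$ with the following property. For every continuous $g\colon X \to K$, the closure of $\{(f(x), g(x)) \mid x \in X\}$ in $K \times K$ contains the graph of a continuous map $K \to K$.
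\end{proposition}
\begin{proof}
 Since $U \times T$ is countable, we may list all the functions $U \times T \to K$ as $(h_v)_{v \in C}$. Call $v \in C$ \emph{active} if the limit
 \[ a_v(u) = \lim_{k \to \infty} h_v(u, v \res k) \]
 exists for every $u \in U$ and the resulting function $a_v$ satisfies alternative (b) of Lemma~\ref{lem:dichotomy}. For active $v$, choose a compact set $L^v$ witnessing this and a continuous map $F_v\colon Y(L^v) \to K$ which agrees with $\ell$ on $U \cap L^v$. For all other $v$, let $L^v$ and $F_v$ be empty. Put
 \[ X = (U \times Y) \cup \bigcup_{v \in C} \big( Y(L^v) \times \{v\} \big). \]

 To see that $X$ is closed, suppose $(y,z) \notin X$. Choose neighbourhoods $M$ of $y$ and $M'$ of $z$ with $M \subseteq \{y\} \cup T$ and $M' \subseteq \{z\} \cup T$. If $z \in C$, then $y$ lies outside the closed set $Y(L^z)$, and we take $M$ to miss this set as well. As $y \notin U$, the set $M \times M'$ misses $X$.

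 Define $f(u,z) = \ell(u)$ for $(u,z) \in U \times Y$ and $f(y,v) = F_v(y)$ for $y \in Y(L^v)$. These formulas agree where both apply. Because $X$ misses $T \times T$, each point $(y,z) \in X$ has a neighbourhood in $X$ contained in $(\{y\} \times Y) \cup (Y \times \{z\})$. So $f$ is continuous provided that it is continuous on each vertical and each horizontal section of $X$. There are four cases.
 \begin{itemize}
  \item For $y \in U$, the map $f$ is constant on $\{y\} \times Y$.
  \item For $y \in Y \setminus U$, the section $X \cap (\{y\} \times Y)$ lies in $\{y\} \times C$ and so is discrete.
  \item For $z \in T$, the section $X \cap (Y \times \{z\}) = U \times \{z\}$ is discrete.
  \item For $v \in C$, the section $X \cap (Y \times \{v\})$ is the union of the closed sets $U \times \{v\}$ and $Y(L^v) \times \{v\}$. The first is discrete and on the second $f$ is given by $F_v$.
 \end{itemize}
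 Thus $f$ is continuous.

 Now let $g\colon X \to K$ be continuous and choose $v$ with $h_v = g \res (U \times T)$. For each $u \in U$ the sequence $(u, v \res k)$ converges to $(u,v)$ in $X$, so $a_v(u)$ exists and equals $g(u,v)$. If $v$ were active, then $y \mapsto g(y,v)$ would be a continuous extension of $a_v \res (U \cap L^v)$ to $Y(L^v)$, contrary to the choice of $L^v$. So $a_v$ fails alternative (b) and must satisfy alternative (a). Since $(\ell(u), a_v(u)) = (f(u,v), g(u,v))$ for all $u \in U$, this gives the required graph.
\end{proof}

\begin{theorem}\label{thm:main}
 Let $\kappa$ be a cardinal. Every subspace of $\Sor^\kappa$ is strongly zero-dimensional if and only if $\kappa \le 3$. For $\kappa \ge 4$ there is a closed, locally compact and locally countable subspace $X$ of $\Sor^\kappa$ with $\dim_0 X = \infty$.
\end{theorem}
\begin{proof}
 The case $\kappa \le 3$ follows from Proposition~\ref{prop:cube}. Let $\kappa \ge 4$ and take $X$ and $f$ from Proposition~\ref{prop:space}. As a closed subspace of $Y \times Y$, the space $X$ is locally compact and locally countable. By section~\ref{section:cantor_tree} it embeds as a closed subspace of $\Sor^4$, and hence of $\Sor^\kappa$.

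 Suppose $\dim_0 X \le n$ for some finite $n$. Let $\mathcal{W}$ be a finite open cover of $K$, and choose a finite open cover $\mathcal{V}$ of $K$ whose closures refine $\mathcal{W}$. Refining the cozero cover $f^{-1}(\mathcal{V})$ and normalising, we obtain continuous functions $g_0, \dots, g_{m-1}\colon X \to [0,1]$ with sum $1$, at most $n+1$ of which are nonzero at any point, and sets $V_i \in \mathcal{V}$ with $\{g_i > 0\} \subseteq f^{-1}(V_i)$. Put $g = (g_0, \dots, g_{m-1}, 0, 0, \dots)$. Every pair $(t,p) = (f(x), g(x))$ satisfies the following conditions:
 \begin{itemize}
  \item $p_0 + \dots + p_{m-1} = 1$,
  \item at most $n+1$ of $p_0, \dots, p_{m-1}$ are nonzero,
  \item for each $i < m$, either $p_i = 0$ or $t \in \overline{V_i}$.
 \end{itemize}
 These conditions define a closed subset of $K \times K$. By Proposition~\ref{prop:space} they therefore hold on the graph of a continuous map $\varphi\colon K \to K$. The sets $\{\varphi_i > 0\}$ for $i < m$ then form an open cover of $K$ which refines $\mathcal{W}$, and each point lies in at most $n+1$ of them. Since $\mathcal{W}$ was arbitrary, the Hilbert cube has dimension at most $n$, which is false.
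\end{proof}

\begin{corollary}\label{cor:countable_power}
 Not every closed subspace of $\Sor^\omega$ is strongly zero-dimensional. \qed
\end{corollary}

\begin{remark}
 Corollary~\ref{cor:countable_power} contradicts statement (i) in the abstract of \cite{fora1978}. I have not identified the step at which the argument of that paper fails, and nothing above depends on it. Statement (ii) there concerns powers of \emph{separable} subspaces of $\Sor^\omega$, and we do not decide it here.
\end{remark}

In finite powers, normality is enough to restore the positive result.

\begin{proposition}\label{prop:normal}
 For finite $n$, every normal subspace of $\Sor^n$ is strongly zero-dimensional.
\end{proposition}
\begin{proof}
 We use induction on $n$, the case $n \le 1$ being clear. By Lemma~\ref{lem:reduction} it suffices to consider a normal weak antichain $H \subseteq \Sor^n$. For $x \in H$ the open set $H \cap \up x$ is contained in the union of the $n$ hyperplanes through $x$. Take a $\sigma$-discrete closed refinement of the cover of $H$ by these sets, and split each of its members into $n$ closed pieces along the corresponding hyperplanes. This gives a $\sigma$-discrete closed cover of $H$ by normal spaces which embed in $\Sor^{n-1}$, and which are therefore strongly zero-dimensional. The union of a discrete subfamily is closed in $H$ and is the topological sum of its members. The countable sum theorem now applies.
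\end{proof}

The sum theorem used in this proof can fail for just two zero-sets in a Tychonoff space, as was shown by E.~Pol \cite{pol1979}. This already happens inside $\Sor^4$.

\begin{example}
 Let $X$ be the space of Proposition~\ref{prop:space}. The function on $Y$ which sends each $\sigma \in T$ of length $k$ to $2^{-k}$ and vanishes on $C$ is continuous. So $X \cap (C \times Y)$ and $X \cap (Y \times C)$ are zero-sets of $X$, and they cover $X$. Each is a topological sum of subspaces of $Y$ and hence is strongly zero-dimensional by Corollary~\ref{cor:plane}, although their union has infinite dimension.
\end{example}

\begin{remark}
 The non-isolated points of $X$ form a closed discrete set. In this respect $X$ resembles the spaces built from almost disjoint families, which Terasawa \cite{terasawa1980} showed can have any prescribed dimension. Our method gives only lower bounds, and I do not know whether every finite value of $\dim_0$ is attained by a subspace of $\Sor^4$. Nor do I know whether Proposition~\ref{prop:normal} extends to $\Sor^\omega$.
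\end{remark}

\end{document}
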